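\documentclass{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\und}[1]{\underline{#1}}
\newcommand{\undpi}{\underline{\pi}}
\newcommand{\undk}{\underline{k}}
\newcommand{\undz}{\underline{\Z}}
\newcommand{\undL}{\underline{\Lambda}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\EP}{\widetilde{E}\mathcal{P}}
\newcommand{\all}{\blacklozenge}
\DeclareMathOperator{\tr}{tr}
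\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator*{\colim}{colim}

\title[Intersection cohomology and self-injectivity]{$RO(G)$-graded cohomology, intersection cohomology, and self-injectivity for every finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finite group $G$, we identify $RO(G)$-graded Bredon cohomology with constant coefficients as intersection cohomology of orbit spaces, with the representation playing the role of the perversity. Allowing all perversities enlarges the grading from $RO(G)$ to arbitrary dimension functions. Over a field, the enlarged cohomology ring of a point is self-injective for every $G$. More generally, the enlarged ring of a connected finite $G$-CW complex is self-injective exactly when its nonequivariant cohomology ring is, because Poincar\'e duality of the underlying space always lifts to Bredon cohomology. We also determine the $\alpha\in RO(G)$ for which $\Sigma^\alpha H\undz$ is an Eilenberg--MacLane spectrum, answering a question of Kong, Krause, Liu, Shi, and Xu.
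\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We show that the Bredon cohomology of a point is self-dual for every finite group $G$, once it is graded on all dimension functions and not only on those of representations. Self-injectivity of the $RO(G)$-graded ring was proved for $G=C_2$ and $\und{\F}_2$-coefficients by May \cite{May}. Hogle, May, and Zou \cite{HMZ} extended this to finite subgroups of $SO(3)$ and finite fields $k$, using Anderson self-duality of $H\undk$. Kong, Krause, Liu, Shi, and Xu \cite{KKLSX} showed that such self-duality is rare. For instance, $H\und{\F}_2$ is self-dual up to a representation shift only when the Sylow $2$-subgroups of $G$ are cyclic or dihedral.

Our explanation is that the duality is Goresky--MacPherson duality. A virtual representation determines a perversity, and the complementary perversity usually does not come from a virtual representation. When the missing degrees are supplied, the restriction on the group disappears.

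Let $\cD_G$ be the group of pairs $\delta=(d,w)$, where $d$ is an integer-valued function on conjugacy classes of subgroups of $G$ and $w$ is a homomorphism from $G$ to the units of the coefficient ring. There is a homomorphism
\[
RO(G)\to\cD_G,\qquad \alpha\mapsto[\alpha]=(H\mapsto|\alpha^H|,\ \det\alpha).
\]
Let $\chi\in\cD_G$ take the value $0$ at the trivial subgroup and $1$ at every other subgroup, with $w$ trivial, and put $\kappa=2\chi$. For a commutative ring $\Lambda$ we construct canonical $H\undL$-modules $\Lambda(\delta)$, with products, such that $\Lambda([\alpha])\simeq\Sigma^\alpha H\undL$. They define a $\cD_G$-graded theory $H^\all_G(-;\undL)$ extending $H^\bigstar_G(-;\undL)$.

\begin{mainthm}[cf.\ Theorems \ref{thm:point} and \ref{thm:integral}]\label{main:A}
Let $G$ be any finite group and let $k$ be any field. The products
\[
H^\delta_G(\pt;\undk)\otimes H^{\kappa-\delta}_G(\pt;\undk)\to H^\kappa_G(\pt;\undk)\cong k
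\]
are perfect pairings of finite-dimensional vector spaces. The graded Green functor $\und H^\all_G(\pt;\undk)$ is self-injective, and so is its value at each orbit $G/H$. Integrally, the Anderson dual of $\Z(\delta)$ is $\Z(\chi-\delta)$.
\end{mainthm}

Theorem \ref{main:A} concerns the enlarged ring and not the $RO(G)$-graded ring itself, although adjoining the single degree $\kappa$ to $RO(G)$ is enough for self-injectivity. The old and new degrees have the same geometric meaning. Every virtual representation can be written as $W-V$ with $V$ as in the next statement.

\begin{mainthm}[cf.\ Theorem \ref{thm:IH}]\label{main:B}
Let $V$ and $W$ be real representations of a finite group $G$, with $\codim V^H\geq2$ for all $H\neq e$. For every commutative ring $\Lambda$,
\[
H_G^{W-V+j}(\pt;\undL)\cong IH_{\bar p}^{|W|+j}\big((V\times W)/G,\ ((V\smallsetminus0)\times W)/G;\ L\big),
\]
where $L$ is the local system given by $\det W$ and $\bar p=\codim W^H$ on strata with isotropy $H$. There is a similar formula for each degree in $\cD_G$, and with a closed $G$-manifold in place of the point.
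\end{mainthm}

The point is the simplest case of a general phenomenon. For a connected $G$-space $X$, we allow $d(H)$ to depend on a component of $X^H$.

\begin{mainthm}[cf.\ Theorems \ref{thm:PD} and \ref{thm:iff}]\label{main:C}
Let $G$ be any finite group and let $X$ be a connected finite $G$-CW complex.
\begin{enumerate}[(a)]
\item If the underlying space of $X$ satisfies Poincar\'e duality over a commutative ring $\Lambda$, then its fundamental class lifts uniquely to $H^G_\nu(X;\undL)$ for an explicit degree $\nu$. Cap product with the lift gives isomorphisms $H^\delta_G(X;\undL)\cong H^G_{\nu-\delta}(X;\undL)$ for all $\delta$.
\item For a field $k$, the Green functor $\und H_G^\all(X;\undk)$ is self-injective if and only if the ring $H^*(X;k)$ is self-injective.
\end{enumerate}
\end{mainthm}

For smooth actions, Poincar\'e duality in Bredon cohomology is due to Costenoble and Waner \cite{CW}. Part (a) assumes nothing about the fixed sets or the local structure of the action. In contrast, Hilman, Kirstein, and Kremer \cite{HKK} show that duality with coefficients in all $G$-spectra can fail even when every fixed set is a Poincar\'e space. Our proof recovers along the way the theorem of Bredon \cite{Bredon} and Chang--Skjelbred \cite{ChangSk} that fixed components of $p$-groups inherit mod $p$ Poincar\'e duality.

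The same methods give sharp vanishing lines in the original $RO(G)$-grading. In particular, they answer \cite[Question 1.9]{KKLSX}.

\begin{mainthm}[cf.\ Theorem \ref{thm:range} and Corollary \ref{cor:EM}]\label{main:D}
Let $G$ be any finite group and let $\alpha\in RO(G)$. Then $\Sigma^\alpha H\undz$ is the Eilenberg--MacLane spectrum of a Mackey functor if and only if $|\alpha|=0$ and
\[
0\leq|\alpha^P|\leq\mu(P)+2
\]
for every nontrivial subgroup $P$ of prime power order, where $\mu(P)$ is the minimal number of generators of $P$.
\end{mainthm}

The modules $\Lambda(\delta)$ are modeled on the Deligne sheaf \cite{GM} and the intermediate extension of \cite{BBD}. The $t$-structures on $G$-spectra defined by connectivity of geometric fixed points appear in work of Hill--Yarnall \cite{HY} and Wilson \cite{Wilson} on slices. Wilson, following Glasman, is guided there by the analogy with constructible sheaves. The passage from self-duality to self-injectivity is that of \cite{HMZ}.

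\subsection{Organization}
Section \ref{sec:prelim} collects facts about isotropy separation and parametrized modules, and Section \ref{sec:selfinj} gives a criterion for self-injectivity. The enlarged theory is constructed in Section \ref{sec:construction}. We prove Theorem \ref{main:A} in Section \ref{sec:Anderson}, Theorem \ref{main:C} in Section \ref{sec:PD}, Theorem \ref{main:B} in Section \ref{sec:IH}, and Theorem \ref{main:D} in Section \ref{sec:EM}.

\subsection{Notation}
The group $G$ is finite, with trivial subgroup $e$. The letter $\Lambda$ stands for a nonzero commutative ring and $k$ for a field. The constant Mackey functor is $\undL$, and $\overline\Lambda$ is its dual, whose transfers are identities. We write $|\alpha|$ for virtual dimension. For a spectrum $Z$, we write $Z\geq c$ if $\pi_jZ=0$ for $j<c$, and $Z\leq c$ if $\pi_jZ=0$ for $j>c$. Modules over graded rings are graded.

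\section{Preliminaries}\label{sec:prelim}

\subsection{Isotropy separation}
Put $R=H\undL$, and let $\cM_G$ be the $\infty$-category of $R$-modules in genuine $G$-spectra, with tensor product $\otimes$ and internal Hom $F_R$. Taking underlying objects gives a closed symmetric monoidal functor $U\colon\cM_G\to D(\Lambda G)$. It has a fully faithful right adjoint $b$, and $bUM\simeq F(EG_+,M)$.

Let $H\leq G$ and let $\cP=\cP_H$ be the family of proper subgroups of $H$. For $M\in\cM_G$ define
\[
\Phi^HM=(\EP\wedge M)^H,\qquad \Psi^HM=F(\EP,M)^H,\qquad T^HM=\Phi^HF(E\cP_+,M).
\]
Both $\Phi^eM$ and $\Psi^eM$ are the underlying spectrum. There are fiber sequences
\begin{gather}
(E\cP_+\wedge M)^H\to M^H\to\Phi^HM,\label{eq:phi}\\
\Psi^HM\to M^H\to F(E\cP_+,M)^H,\label{eq:psi}\\
\Psi^HM\to\Phi^HM\to T^HM.\label{eq:tate}
\end{gather}
For the last one, note that $F(\EP,M)$ is trivial on proper subgroups of $H$, so that $\Psi^HM=\Phi^HF(\EP,M)$. The functor $T^H$ inverts every map that is an equivalence on all proper subgroups of $H$. See \cite{LMS} for background.

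\begin{lem}\label{lem:basic}
Let $M,N\in\cM_G$ and $H\leq G$.
\begin{enumerate}[(a)]
\item We have $M^K\geq c$ for all $K\leq H$ if and only if $\Phi^KM\geq c$ for all $K\leq H$. Likewise, $M^K\leq c$ for all $K\leq H$ if and only if $\Psi^KM\leq c$ for all $K\leq H$.
\item For $\alpha\in RO(G)$, we have $\Phi^H\Sigma^\alpha M\simeq\Sigma^{|\alpha^H|}\Phi^HM$ and $\Psi^H\Sigma^\alpha M\simeq\Sigma^{|\alpha^H|}\Psi^HM$.
\item Suppose $\Phi^HM\geq a$. If $\Phi^HN\geq c$, then $\Phi^H(M\otimes N)\geq a+c$. If $\Psi^HN\leq c$, then $\Psi^HF_R(M,N)\leq c-a$.
\item Let $H\neq e$. On $\cM_H$, the functors $\Phi^H$, $\Psi^H$, and $T^H$ kill modules induced from proper subgroups. They vanish identically unless $H$ is a $p$-group with $\Lambda/p\neq0$. In that case they take values in $H\F_p$-modules, via a ring map $H\F_p\to\Phi^HR$.
\end{enumerate}
\end{lem}

\begin{proof}
The first term of \eqref{eq:phi} is a colimit of spectra $M^K$ with $K<H$, and the last term of \eqref{eq:psi} is a limit of such spectra. So (a) follows by induction on $H$. Part (b) follows from the $H$-equivalence $\EP\wedge S^{\pm\alpha}\simeq\EP\wedge S^{\pm|\alpha^H|}$.

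Taking $H$-fixed points identifies the objects of $\cM_H$ that are trivial on proper subgroups with $\Phi^HR$-modules. Hence
\[
\Phi^H(M\otimes N)\simeq\Phi^HM\wedge_{\Phi^HR}\Phi^HN,\qquad \Psi^HF_R(M,N)\simeq F_{\Phi^HR}(\Phi^HM,\Psi^HN).
\]
Since $\Phi^HR$ is connective, (c) follows.

The first claim in (d) holds because induction agrees with coinduction and $\EP$ is contractible on proper subgroups. All three functors take values in $\Phi^HR$-modules. The ring $\pi_0\Phi^HR$ is the quotient of $\Lambda$ by the indices of the proper subgroups of $H$. This is $\Lambda/p$ for a $p$-group, and is zero if $|H|$ is not a prime power. Finally, by the Hopkins--Mahowald theorem, an $E_2$-ring with $p=0$ in $\pi_0$ receives an $E_2$-map from $H\F_p$; see \cite[Section 4]{MNN}.
\end{proof}

\subsection{Parametrized modules}
We use the standard formalism of parametrized $G$-spectra, as in \cite{Cnossen,HKK}. It is not needed for the cohomology of a point. For a $G$-space $X$, put
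\[
\cM_G(X)=\lim_{x\colon G/H\to X}\cM_H.
\]
An object $M$ is a coherent family of modules $M_x\in\cM_H$ for $x\in X^H$. Tensor products and internal Homs are formed pointwise. The constant family functor $r^*\colon\cM_G\to\cM_G(X)$ has left and right adjoints
\[
r_!M=\colim_x\Ind_H^GM_x,\qquad r_*M=\lim_x\Coind_H^GM_x.
\]
These commute with restriction to subgroups and can be computed cell by cell. For $N\in\cM_G$, we have $r_!r^*N=X_+\wedge N$ and $r_*r^*N=F(X_+,N)$, and there are projection formulas
\begin{equation}\label{eq:projection}
N\otimes r_!M\simeq r_!(r^*N\otimes M),\qquad F_R(r_!M,N)\simeq r_*F_R(M,r^*N).
\end{equation}
The first of these and the counit $r^*r_*M\to M$ give the cap product $r_*M\otimes r_!M'\to r_!(M\otimes M')$.

\section{Self-injective Green functors}\label{sec:selfinj}

A graded ring or graded Green functor is \emph{self-injective} if it is injective as a left and as a right graded module over itself. Call $\Lambda$ \emph{quasi-Frobenius} if it is Noetherian and self-injective. Fields and the rings $\Z/n$ are examples. For such a ring, $\Hom_\Lambda(-,\Lambda)$ is exact and faithful, and it is a duality on finitely generated modules.

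The following is a Green functor form of the adjunction argument in \cite[Section 3]{HMZ}.

\begin{lem}\label{lem:Frobenius}
Let $\Lambda$ be quasi-Frobenius. Let $\und A$ be a $\Lambda$-linear Green functor, graded on an abelian group and commutative up to signs depending on the degrees. Suppose there are a degree $\tau$ and a linear map $t\colon\und A^\tau(G/G)\to\Lambda$ such that all the pairings
\[
\und A^{\tau-\gamma}(G/H)\otimes\und A^\gamma(G/H)\to\Lambda,\qquad\langle a,a'\rangle=t(\tr_H^G(aa')),
\]
are perfect. Then $\und A$ and each ring $\und A(G/H)$ are self-injective.
\end{lem}

\begin{proof}
Let $\und N$ be a left $\und A$-module. We claim that
\[
\Hom_{\und A}(\und N,\und A)\to\Hom_\Lambda(\und N^\tau(G/G),\Lambda),\qquad f\mapsto tf,
\]
is bijective. If $tf=\varphi$, then for $n\in\und N^\gamma(G/H)$ we must have
\[
\langle a,f(n)\rangle=\varphi(\tr_H^G(an))\quad\text{for all }a\in\und A^{\tau-\gamma}(G/H).
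\]
Conversely, this equation defines $f(n)$ for any $\varphi$. The resulting map is linear by associativity. It commutes with conjugations, and Frobenius reciprocity shows that it commutes with restrictions and transfers. For example, if $K\leq H$ and $a\in\und A(G/K)$, then
\[
\langle a,\res^H_Kf(n)\rangle=\langle\tr_K^Ha,f(n)\rangle=\varphi(\tr_K^G(a\cdot\res^H_Kn))=\langle a,f(\res_K^Hn)\rangle.
\]
Taking $H=G$ and $a=1$ gives $tf=\varphi$. This proves the claim, so $\Hom_{\und A}(-,\und A)$ is exact. Right modules are treated symmetrically. For the ring $\und A(G/H)$, use the same argument with the functional $t\circ\tr_H^G$.
\end{proof}

\section{Cohomology graded on dimension functions}\label{sec:construction}

\subsection{The modules $\Lambda(\delta)$}
Let $\delta=(d,w)\in\cD_G$, and put $|\delta|=d(e)$. We write $\cD_G$ additively and regard integers as constant functions. Let $\Lambda_w$ be $\Lambda$ with $G$ acting through $w$, and set $B(\delta)=b(\Sigma^{|\delta|}\Lambda_w)$. Consider the following conditions on $M\in\cM_G$:
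\begin{align*}
(\Phi_\delta)&\qquad\Phi^HM\geq d(H)\ \text{ for all }H\neq e,\\
(\Psi_\delta)&\qquad\Psi^HM\leq d(H)-2\ \text{ for all }H\neq e.
\end{align*}

\begin{defn}
A \emph{module of degree $\delta$} is a module $M$ satisfying $(\Phi_\delta)$ and $(\Psi_\delta)$, together with a map $M\to B(\delta)$ that is an underlying equivalence.
\end{defn}

\begin{lem}[Rigidity]\label{lem:rigid}
If $M$ satisfies $(\Phi_\delta)$ and $N$ satisfies $(\Psi_\delta)$, then $\Map(M,N)\to\Map(UM,UN)$ is an equivalence of spaces.
\end{lem}

\begin{proof}
On mapping spectra, the fiber is $Z^G$ for $Z=F_R(\widetilde EG\wedge M,N)$. We have $\Psi^eZ=0$, and $\Psi^HZ\leq-2$ for $H\neq e$ by Lemma \ref{lem:basic}(c). Thus $Z^G\leq-2$ by Lemma \ref{lem:basic}(a), and the map is an isomorphism on $\pi_j$ for $j\geq0$.
\end{proof}

\begin{thm}\label{thm:exists}
For every $\delta\in\cD_G$ there is a module $\Lambda(\delta)$ of degree $\delta$, unique up to contractible choice. Moreover, $\Lambda(0)\simeq H\undL$, and an orientation of the underlying virtual vector space of $\alpha\in RO(G)$ determines an equivalence
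\[
\Sigma^\alpha\Lambda(\delta)\simeq\Lambda([\alpha]+\delta).
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:rigid}, a module of degree $\delta$ is terminal among modules over $B(\delta)$ that satisfy $(\Phi_\delta)$. This gives uniqueness.

For existence, let $\mathcal C\subseteq\cM_G$ be generated under colimits and extensions by
\[
\Sigma^jG_+\wedge R\quad(j\in\Z)\qquad\text{and}\qquad\Sigma^{d(H)}(G_+\wedge_H\EP_H)\wedge R\quad(H\neq e).
\]
The $K$-fixed points of the space $G_+\wedge_H\EP_H$ are contractible unless $K$ is conjugate to $H$. So the generators satisfy $(\Phi_\delta)$, and hence so does every object of $\mathcal C$. By \cite[Proposition 1.4.4.11]{HA}, $\mathcal C$ is the connective part of a $t$-structure. Thus there is a fiber sequence
\[
M\to B(\delta)\to Q
\]
with $M\in\mathcal C$ and $\Map(C,Q)\simeq*$ for all $C\in\mathcal C$. Testing against the generators gives $UQ=0$ and $\Psi^HQ\leq d(H)-1$. For $H\neq e$ we have $\EP_H\wedge EG_+\simeq*$, so $\Psi^HB(\delta)=0$. Therefore $\Psi^HM\simeq\Sigma^{-1}\Psi^HQ\leq d(H)-2$, and $M$ has degree $\delta$.

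The map $R\to B(0)$ is a connective cover, since $\pi_{-j}^HB(0)=H^j(H;\Lambda)$. All fixed points of its cofiber are thus $\leq-1$. Lemma \ref{lem:basic}(a) and the argument just given show that $R$ has degree $0$. The last statement follows from Lemma \ref{lem:basic}(b) and uniqueness.
\end{proof}

By Lemma \ref{lem:basic}(d), only the values of $d$ at $e$ and at subgroups of prime power order matter. From \eqref{eq:tate} we obtain, for $H\neq e$,
\begin{equation}\label{eq:cover}
\Phi^H\Lambda(\delta)\xrightarrow{\ \simeq\ }\tau_{\geq d(H)}T^H\Lambda(\delta).
\end{equation}

\begin{prop}\label{prop:finite}
If $\Lambda$ is Noetherian, then $\bigoplus_j\pi_j^H\Lambda(\delta)$ is a finitely generated $\Lambda$-module for every $H\leq G$.
\end{prop}

\begin{proof}
Put $M=\Lambda(\delta)$. Each $M^H$ is bounded above and below, by Lemma \ref{lem:basic}(a). We prove finite generation by induction on $H$, the case $H=e$ being clear. The space $E\cP_H$ has a model with finitely many cells in each dimension. By induction and boundedness, every homotopy group of $(E\cP_+\wedge M)^H$ and of $F(E\cP_+,M)^H$ is finitely generated. For $j<d(H)$, the group $\pi_j^HM$ is a quotient of $\pi_j$ of the first spectrum, by \eqref{eq:phi}. For $j\geq d(H)$, it embeds in $\pi_j$ of the second, by \eqref{eq:psi}.
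\end{proof}

\subsection{Cohomology rings}
Let $X$ be a $G$-CW complex whose underlying space is connected.

\begin{defn}
A \emph{degree on $X$} is a pair $\delta=(d,w)$. Here $w\colon G\to\Lambda^\times$ is a homomorphism, and $d(H,x)$ is an integer defined for $H\leq G$ and $x\in X^H$. We require that $d$ be locally constant in $x$ and that $d(gHg^{-1},gx)=d(H,x)$. Degrees on $X$ form a group $\cD_G(X)$.
\end{defn}

Put $|\delta|=d(e,x)$ and define $B(\delta)$ as before. Degrees pull back along $G$-maps, and each $x\in X^H$ gives a degree $\delta_x\in\cD_H$. The space of modules of degree $\delta_x$ is contractible, and these spaces are compatible with restriction and conjugation. A limit of contractible spaces is contractible. So there is an essentially unique map
\[
\Lambda(\delta)\to r^*B(\delta)\quad\text{in }\cM_G(X)
\]
whose value at each $x$ is a module of degree $\delta_x$. By uniqueness, $\Lambda(\delta)$ is a constant family when $\delta$ is pulled back from a point. Taking a limit in Lemma \ref{lem:rigid} gives
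\begin{equation}\label{eq:lift}
\Map(M,\Lambda(\delta))\simeq\Map(M,r^*B(\delta))
\end{equation}
whenever each $M_x$ satisfies $(\Phi_{\delta_x})$.

The evident equivalences $\Sigma^n\Lambda_w\otimes\Sigma^{n'}\Lambda_{w'}\simeq\Sigma^{n+n'}\Lambda_{ww'}$ give products $B(\delta)\otimes B(\epsilon)\to B(\delta+\epsilon)$. By Lemma \ref{lem:basic}(c) and \eqref{eq:lift}, these lift uniquely to products
\[
\Lambda(\delta)\otimes\Lambda(\epsilon)\to\Lambda(\delta+\epsilon).
\]
Up to homotopy, the lifts are associative, unital, and commutative with sign $(-1)^{|\delta||\epsilon|}$, since \eqref{eq:lift} lets us check each identity after mapping to $r^*B$.

\begin{defn}
For $\delta\in\cD_G(X)$, set
\[
\und H^\delta_G(X;\undL)=\undpi_0\,r_*\Lambda(\delta),\qquad\und H^G_\delta(X;\undL)=\undpi_0\,r_!\Lambda(-\delta).
\]
The first of these form a $\cD_G(X)$-graded Green functor $\und H^\all_G(X;\undL)$. We omit the underline for the value at $G/G$.
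\end{defn}

By Theorem \ref{thm:exists}, in degree $[\alpha]$ these are the usual Bredon groups in degree $\alpha$. By rigidity, the products are the usual ones, up to the signs that depend on one's conventions for $RO(G)$-grading.

\section{Equivariant Anderson duality}\label{sec:Anderson}

\subsection{Duality over a quasi-Frobenius ring}
Let $\Lambda$ be quasi-Frobenius. Brown representability gives $\omega\in\cM_G$ and a map $t\colon\pi_0^G\omega\to\Lambda$ inducing
\[
[M,\omega]\cong\Hom_\Lambda(\pi_0^GM,\Lambda).
\]
Evaluating on orbits shows that $\omega=H\overline\Lambda$ and that $t$ is an isomorphism. Put $DM=F_R(M,\omega)$. Over a finite field, $DM$ is the suspension of the Anderson dual $I_\Z^GM$. By self-duality of orbits, the pairing
\begin{equation}\label{eq:pairing}
\pi_j^HDM\otimes\pi^H_{-j}M\to\pi_0^H\omega\xrightarrow{\tr_H^G}\pi_0^G\omega\xrightarrow{t}\Lambda
\end{equation}
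identifies $\pi_j^HDM$ with $\Hom_\Lambda(\pi_{-j}^HM,\Lambda)$.

\begin{thm}\label{thm:dual}
Let $\Lambda$ be quasi-Frobenius. Then $\omega\simeq\Lambda(\kappa)$. For every $\delta\in\cD_G$, the product $\Lambda(\kappa-\delta)\otimes\Lambda(\delta)\to\Lambda(\kappa)$ is adjoint to an equivalence
\[
\Lambda(\kappa-\delta)\simeq D\Lambda(\delta).
\]
\end{thm}

\begin{proof}
For any module $N$, the Wirthm\"uller isomorphism identifies $\Phi^HN$ with the $G$-fixed points of $(G_+\wedge_H\EP)\wedge N$. Hence
\begin{equation}\label{eq:swap}
\pi_j\Psi^HDN\cong\Hom_\Lambda(\pi_{-j}\Phi^HN,\Lambda).
\end{equation}
Let $M=\Lambda(\delta)$ and $H\neq e$. Taking $N=M$ gives $\Psi^HDM\leq-d(H)$, which is $(\Psi_{\kappa-\delta})$. By Proposition \ref{prop:finite}, the map $M\to DDM$ is an equivalence. Taking $N=DM$ and using $\Psi^HM\leq d(H)-2$ now gives $\Phi^HDM\geq2-d(H)$, which is $(\Phi_{\kappa-\delta})$. Also $UDM\simeq\Sigma^{-|\delta|}\Lambda_{w^{-1}}$. Thus $DM$ has degree $\kappa-\delta$.

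The case $\delta=0$ gives $\omega\simeq\Lambda(\kappa)$. In general, the adjoint of the product is an underlying equivalence between two modules of degree $\kappa-\delta$. It is an equivalence by Lemma \ref{lem:rigid}.
\end{proof}

\begin{thm}\label{thm:point}
Let $G$ be any finite group and let $\Lambda$ be quasi-Frobenius. The pairing $(a,a')\mapsto t(\tr_H^G(aa'))$ between degrees $\kappa-\delta$ and $\delta$ of $\und H^\all_G(\pt;\undL)(G/H)$ is a perfect pairing of finitely generated modules. The Green functor $\und H^\all_G(\pt;\undL)$ and its value at each $G/H$ are self-injective. The same holds after pulling the grading back to $RO(G)\oplus\Z\kappa$.
\end{thm}

\begin{proof}
The first claim follows from Theorem \ref{thm:dual}, Proposition \ref{prop:finite}, and \eqref{eq:pairing}. The others follow from Lemma \ref{lem:Frobenius} with $\tau=\kappa$.
\end{proof}

The familiar picture of two cones for $C_2$ persists for every group.

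\begin{exmp}
Suppose the characteristic of $k$ divides $|G|$. Then
\[
H_G^{n-q\chi}(\pt;\undk)\cong\begin{cases}
H^n(G;k)&0\leq n\leq q,\\
H_{-n}(G;k)&q+2\leq n\leq0,\\
0&\text{otherwise.}
\end{cases}
\]
For $q\geq0$, the Postnikov cover $\tau_{\geq n-q}B(n)$ has degree $n-q\chi$, by the argument used for $R$ in Theorem \ref{thm:exists}. The case $q\leq-2$ follows by duality. For $q=-1$, Lemma \ref{lem:basic}(a) shows that $k(\chi)$ is an Eilenberg--MacLane spectrum. In its Mackey functor, $\tr_e^G$ is onto and $\res^G_e$ is injective, by \eqref{eq:phi} and \eqref{eq:psi}. Its value at $G/G$ is therefore $|G|k=0$.

When $G=C_2$ and $k=\F_2$, we have $\kappa=[2-2\sigma]$, the degree of the class $\theta$ of \cite{May}.
\end{exmp}

\subsection{Duality in the integral case}
Over $\Z$, the contributions of nontrivial subgroups are all torsion. This moves the dualizing degree from $2\chi$ to $\chi$. The analogous shift in intersection homology is the superduality of Cappell and Shaneson \cite{CapSh}.

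\begin{thm}\label{thm:integral}
For every finite group $G$ and every $\delta\in\cD_G$, there is an equivalence of $H\undz$-modules
\[
I_\Z^G\,\Z(\delta)\simeq\Z(\chi-\delta).
\]
\end{thm}

\begin{proof}
Let $N$ be an $H\undz$-module and let $H\neq e$. The groups $\pi_*\Phi^HN$ are killed by $|H|$, by Lemma \ref{lem:basic}(d). So the universal coefficient sequence for $I_\Z^G$ (see \cite[Section 4]{HMZ}) replaces \eqref{eq:swap} by
\[
\pi_j\Psi^HI_\Z^GN\cong\Hom(\pi_{-j-1}\Phi^HN,\Q/\Z).
\]
Let $M=\Z(\delta)$. Taking $N=M$ gives $\Psi^HI_\Z^GM\leq-d(H)-1$. By Proposition \ref{prop:finite} we have $M\simeq I_\Z^GI_\Z^GM$, so taking $N=I_\Z^GM$ gives $\Phi^HI_\Z^GM\geq1-d(H)$. The underlying object of $I_\Z^GM$ is $\Sigma^{-|\delta|}\Z_{w^{-1}}$. Thus $I_\Z^GM$ has degree $\chi-\delta$.
\end{proof}

\section{Poincar\'e duality and self-injectivity}\label{sec:PD}

In this section $X$ is a connected finite $G$-CW complex. We say that $X$ \emph{satisfies Poincar\'e duality over $\Lambda$} if there is a class $z\in H_n(X;\Lambda)$ such that cap product with $z$ gives isomorphisms $H^j(X;\Lambda)\cong H_{n-j}(X;\Lambda)$ for all $j$. This condition does not involve the action.

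Given such a $z$, define a degree $\nu=(m,w)$ on $X$ as follows. The character is given by $gz=w(g)z$, and $m(e,x)=n$. If $H$ is a nontrivial $p$-group and $C$ is the component of $x$ in $X^H$, put
\[
m(H,x)=\max\{j\mid H_j(C;\F_p)\neq0\}.
\]
The remaining values play no role, and we set them to zero.

\begin{thm}\label{thm:PD}
Suppose $X$ satisfies Poincar\'e duality over a commutative ring $\Lambda$. There is a unique class $[X]\in H^G_\nu(X;\undL)$ with underlying class $z$. For every $\delta\in\cD_G(X)$, cap product with $[X]$ is an equivalence
\[
P_\delta\colon r_*\Lambda(\delta)\to r_!\Lambda(\delta-\nu).
\]
In particular, $\und H^\delta_G(X;\undL)\cong\und H^G_{\nu-\delta}(X;\undL)$.
\end{thm}

\begin{proof}
\emph{Step 1: localization.} Let $H\neq e$ and let $\Theta$ be any of $\Phi^H$, $\Psi^H$, $T^H$. As an $H$-space, $X$ is obtained from $X^H$ by attaching finitely many cells with proper isotropy. Each such cell contributes an induced module to $r_*$ and to $r_!$, and $\Theta$ kills these modules. On a component $C$ of $X^H$, a degree $\epsilon$ is pulled back from some $\epsilon_C\in\cD_H$, so $\Lambda(\epsilon)$ is constant there. Since $C$ is finite, the inclusions $C\subseteq X$ induce equivalences
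\begin{equation}\label{eq:local}
\Theta r_*\Lambda(\epsilon)\simeq\prod_CF(C_+,\Theta\Lambda(\epsilon_C)),\qquad
\bigvee_CC_+\wedge\Theta\Lambda(\epsilon_C)\simeq\Theta r_!\Lambda(\epsilon).
\end{equation}
By Lemma \ref{lem:basic}(d), these spectra vanish unless $H$ is a $p$-group with $\Lambda/p\neq0$. In that case the terms indexed by $C$ have homotopy groups
\begin{equation}\label{eq:Kunneth}
H^*(C;\F_p)\otimes\pi_*\Theta\Lambda(\epsilon_C)\qquad\text{and}\qquad H_*(C;\F_p)\otimes\pi_*\Theta\Lambda(\epsilon_C),
\end{equation}
respectively, as modules over $H^*(C;\F_p)$. Write $m_C$ for the value of $m(H,-)$ on $C$.

\emph{Step 2: the fundamental class.} The mod $p$ homology of $C$ vanishes above degree $m_C$, and $\Psi^H\Lambda(-\nu_C)\leq-m_C-2$. By Step 1, $r_!\Lambda(-\nu)$ satisfies $(\Psi_0)$. Since $R$ satisfies $(\Phi_0)$, Lemma \ref{lem:rigid} gives
\[
H^G_\nu(X;\undL)\cong\pi_0\big(\Sigma^{-n}C_*(X;\Lambda)\otimes\Lambda_{w^{-1}}\big)^{hG}.
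\]
The complex in parentheses has no homology in positive degrees. Its homology in degree $0$ is $\Lambda z$, with trivial action. So the right side is $\Lambda z$, and $[X]$ exists and is unique.

\emph{Step 3: the induction.} We show by induction on $|H|$ that $\Phi^HP_\delta$ is an equivalence for all $\delta$. This suffices, since geometric fixed points detect equivalences. For $H=e$ it is the hypothesis. Otherwise we may assume that $H$ is a $p$-group with $\Lambda/p\neq0$. By induction, $P_\delta$ is an equivalence on proper subgroups of $H$. Hence $T^HP_\delta$ is an equivalence.

Under \eqref{eq:local}, the class $\Phi^H[X]$ has components $z_C\in\pi_0(C_+\wedge\Phi^H\Lambda(-\nu_C))$. For $\Theta=\Phi^H$ and $\Theta=T^H$ there are natural $\Phi^HR$-linear pairings $\Theta M\wedge\Phi^HN\to\Theta(M\otimes N)$, compatible with $\Phi^H\to T^H$. By naturality of cap products, $\Theta P_\delta$ is the sum over $C$ of the cap products with $z_C$.

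Fix $C$ and put $A=H^*(C;\F_p)$, a graded local algebra with nilpotent maximal ideal $A_+$. By \eqref{eq:Kunneth}, cap product with $z_C$ is an $A$-linear map
\[
f^\Theta_\delta\colon A\otimes\pi_*\Theta\Lambda(\delta_C)\to H_*(C;\F_p)\otimes\pi_*\Theta\Lambda(\delta_C-\nu_C).
\]
We know that each $f^T_\delta$ is an isomorphism, and we must show that each $f_\delta^\Phi$ is.

First take $\delta=0$. By \eqref{eq:cover}, $\pi_0T^H\Lambda(0)=\Lambda/p\neq0$. So the source of $f_0^T$ is a nonzero free $A$-module, and a shift of $H_*(C;\F_p)$ is a summand of it. Thus $H_*(C;\F_p)$ is projective over $A$, and hence free. It has the same dimension as $A$, so it has one generator, necessarily in the top degree $m_C$.

For any $\delta$, both $f_\delta^\Phi$ and $f_\delta^T$ are therefore maps of free $A$-modules. Modulo $A_+$ they give the rows of a commutative square
\[
\begin{array}{ccc}
\pi_j\Phi^H\Lambda(\delta_C)&\longrightarrow&\pi_{j-m_C}\Phi^H\Lambda(\delta_C-\nu_C)\\
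\downarrow&&\downarrow\\
\pi_jT^H\Lambda(\delta_C)&\xrightarrow{\ \cong\ }&\pi_{j-m_C}T^H\Lambda(\delta_C-\nu_C).
\end{array}
\]
Let $d_C$ be the value of $\delta_C$ at $H$, so that $\delta_C-\nu_C$ has value $d_C-m_C$. By \eqref{eq:cover}, both upper groups vanish for $j<d_C$, and both vertical maps are isomorphisms for $j\geq d_C$. So $f_\delta^\Phi$ is an isomorphism modulo $A_+$. A map of free modules that is an isomorphism modulo a nilpotent ideal is an isomorphism. This completes the induction.
\end{proof}

\begin{thm}\label{thm:iff}
Let $G$ be any finite group, $k$ a field, and $X$ a connected finite $G$-CW complex. The following are equivalent.
\begin{enumerate}[(a)]
\item The Green functor $\und H^\all_G(X;\undk)$ is self-injective.
\item The ring $\und H^\all_G(X;\undk)(G/H)$ is self-injective for every $H\leq G$.
\item The ring $H^*(X;k)$ is self-injective.
\item The space $X$ satisfies Poincar\'e duality over $k$.
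\end{enumerate}
\end{thm}

\begin{proof}
Assume (d), and let $\gamma\in\cD_G(X)$. Theorem \ref{thm:dual}, applied at each point of $X$, shows that multiplication gives $k(\gamma)\simeq F_R(k(\kappa-\gamma),r^*\omega)$. By \eqref{eq:projection} and Theorem \ref{thm:PD},
\[
r_*k(\gamma)\simeq D\big(r_!k(\kappa-\gamma)\big)\simeq D\big(r_*k(\kappa+\nu-\gamma)\big).
\]
The homotopy groups of these modules are finite-dimensional, by Proposition \ref{prop:finite} and finiteness of $X$. So \eqref{eq:pairing} gives a perfect pairing at $G/H$ between degrees $\gamma$ and $\kappa+\nu-\gamma$.

To identify it, let $\varepsilon\colon r_!r^*\omega\to\omega$ be the counit, and define $t_X(u)=t\varepsilon(u\cap[X])$ for $u\in H_G^{\kappa+\nu}(X;\undk)$. The pairing sends $(a,a')$ to
\[
t\tr_H^G\varepsilon\big(a\cap(a'\cap\res^G_H[X])\big)=t_X(\tr_H^G(aa')),
\]
by associativity and Frobenius reciprocity. Lemma \ref{lem:Frobenius} now gives (a) and (b).

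Conversely, either (a) or (b) implies that the ring at $G/e$ is self-injective. For (a), this is because evaluation at $G/e$ has an exact left adjoint, namely induction, and so preserves injective modules. Write $\cD_G(X)=\Z\oplus\cD^0$, where $\cD^0$ consists of the degrees with $|\delta|=0$. The ring at $G/e$ is $H^*(X;k)\otimes k[\cD^0]$. Its category of graded modules is equivalent to that of $H^*(X;k)$, which gives (c).

Finally, assume (c). The finite-dimensional local algebra $H^*(X;k)$ is an indecomposable injective module over itself. So its socle is one-dimensional and equals its top degree. Every nonzero homogeneous element has a nonzero multiple in the socle, which is (d).
\end{proof}

\section{Intersection cohomology of orbit spaces}\label{sec:IH}

Let $N$ be a connected smooth $G$-manifold without boundary, with effective action. Stratify $Y=N/G$ by the components of the orbit type sets. A \emph{perversity} is an integer-valued function $\bar p$ on the singular strata.

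Let $L$ be a local system on the free part of $Y$. The Deligne sheaf $IC_{\bar p}(L)$ is the unique bounded complex of sheaves $\mathcal S$ that extends $L$ and satisfies, for each singular stratum $i\colon S\to Y$,
\begin{equation}\label{eq:axioms}
\mathcal H^j(i^*\mathcal S)=0\ \text{ for }j>\bar p(S),\qquad\mathcal H^j(i^!\mathcal S)=0\ \text{ for }j\leq\bar p(S)+1.
\end{equation}
See \cite[Section 3]{GM}, and \cite[Section 2.1]{BBD} or \cite[Section 3]{Friedman} for general perversities. For an open subset $Y'\subseteq Y$, the group $IH^j_{\bar p}(Y,Y';L)$ is the relative hypercohomology of $IC_{\bar p}(L)$.

Write $L_w$ for the local system associated to $\Lambda_w$. If $x\in N$ has isotropy group $H$, let $N_x$ be the $H$-representation $T_xN/(T_xN)^H$.

\begin{prop}\label{prop:Deligne}
Let $\epsilon=(f,w)\in\cD_G(N)$, with $f$ bounded. Suppose that for every $x$ with isotropy group $H\neq e$ and every $K\leq H$,
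\begin{equation}\label{eq:growth}
0\leq f(K,x)-f(H,x)\leq\begin{cases}|N_x^K|&K\neq e,\\|N_x|-2&K=e.\end{cases}
\end{equation}
Let $\bar p$ take the value $|\epsilon|-f(H,x)$ on the stratum of $x$. Then for every open invariant subset $N'\subseteq N$,
\[
H_G^{\epsilon+j}(N,N';\undL)\cong IH_{\bar p}^{|\epsilon|+j}(N/G,N'/G;L_w).
\]
\end{prop}

\begin{proof}
For an open set $O\subseteq Y$ with preimage $\widetilde O\subseteq N$, consider the $H\Lambda$-module
\[
\mathcal S(O)=\Sigma^{-|\epsilon|}\big(r_*(\Lambda(\epsilon)|_{\widetilde O})\big)^G.
\]
A space is the homotopy colimit of any open hypercover \cite{DI}. Applying this to each fixed set shows that $\mathcal S$ satisfies hyperdescent. So $\mathcal S$ is an object of the derived category of sheaves of $\Lambda$-modules on $Y$, and
\[
\mathbb H^{|\epsilon|+j}(Y,N'/G;\mathcal S)=H_G^{\epsilon+j}(N,N';\undL).
\]
On the free part, $\mathcal S$ is $L_w$. It remains to check \eqref{eq:axioms}.

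Let $x$ have isotropy group $H\neq e$ and image $y\in S$. By the slice theorem, $y$ has a basis of neighborhoods with preimages $G\times_H(O_1\times O_2)$, where $O_1\subseteq(T_xN)^H$ and $O_2\subseteq N_x$ are open balls. In such a neighborhood the preimage of $S$ is $G\times_H(O_1\times0)$. Hence
\[
\mathcal H^j(i^*\mathcal S)_y=\pi^H_{|\epsilon|-j}\Lambda(\epsilon_x),\qquad
\mathcal H^j(i^!\mathcal S)_y=\pi^H_{|\epsilon|-j}\Sigma^{-N_x}\Lambda(\epsilon_x).
\]
In particular, $\mathcal S$ is bounded.

The left inequality in \eqref{eq:growth} gives $\Phi^K\Lambda(\epsilon_x)\geq f(H,x)$ for all $K\leq H$. By Lemma \ref{lem:basic}(a), $\Lambda(\epsilon_x)^H\geq f(H,x)$, which is the first condition in \eqref{eq:axioms}.

By Lemma \ref{lem:basic}(b), $\Psi^K\Sigma^{-N_x}\Lambda(\epsilon_x)$ is $\leq f(K,x)-|N_x^K|-2$ for $K\neq e$, and is $\leq f(e,x)-|N_x|$ for $K=e$. By the right inequality in \eqref{eq:growth}, each of these bounds is at most $f(H,x)-2$. So $(\Sigma^{-N_x}\Lambda(\epsilon_x))^H\leq f(H,x)-2$ by Lemma \ref{lem:basic}(a). This is the second condition in \eqref{eq:axioms}.
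\end{proof}

The inequalities \eqref{eq:growth} correspond to the growth conditions of Goresky and MacPherson. They can always be arranged by suspending.

\begin{thm}\label{thm:IH}
Let $X$ be a closed connected smooth $G$-manifold and let $\delta=(d,w)\in\cD_G(X)$. Let $V$ and $W$ be representations such that either
\begin{enumerate}[(a)]
\item $\delta=[W-V]$ and $\codim V^H\geq2$ for all $H\neq e$, or
\item $V=W$ is the sum of $\ell$ copies of the regular representation, where $\ell-2\geq|d(K,x)-d(H,x)|$ for all $K\leq H$ and $x\in X^H$.
\end{enumerate}
Then
\[
H_G^{\delta+j}(X;\undL)\cong IH_{\bar p}^{|\delta|+|V|+j}\big((X\times V\times W)/G,\ (X\times(V\smallsetminus0)\times W)/G;\ L_{w\det V}\big).
\]
Here $\bar p=|\delta|-d(H,x)+\codim V^H$ at a point with isotropy group $H$ lying over $x\in X$.
\end{thm}

\begin{proof}
Let $N=X\times V\times W$ and $N'=X\times(V\smallsetminus0)\times W$. Let $\epsilon=(f,w\det V)$ be the pullback of $\delta+[V]$ to $N$. Since $\Lambda(\delta+[V])\simeq\Sigma^V\Lambda(\delta)$, we have
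\[
H_G^{\delta+j}(X;\undL)\cong H_G^{\epsilon+j}(N,N';\undL).
\]
So it suffices to check \eqref{eq:growth}. At a point with isotropy group $H$, the normal representation contains $V/V^H\oplus W/W^H$.

In case (a), $f(K)-f(H)=|(W/W^H)^K|$ and $|V/V^H|\geq2$, which gives \eqref{eq:growth}. In case (b), let $K<H$ and put $c=|V^K|-|V^H|=\ell([G:K]-[G:H])\geq\ell$. The $K$-fixed part of the normal representation has dimension at least $2c$. The number $f(K)-f(H)$ differs from $c$ by at most $\ell-2$, so it lies between $0$ and $2c-2$.
\end{proof}

\begin{rem}
Take $X=\pt$. In case (b), the perversities for $\delta$ and $\kappa-\delta$ add up to $\codim S-2$ on each singular stratum $S$. Thus they are complementary in the sense of \cite{GM}, which accounts for the number $2$ in $\kappa$.

In case (a), degree $|W|$ corresponds to chains of dimension $|V|$. The allowability condition for such a chain is that it meet the strata with isotropy $H$ in dimension at most
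\[
|V|-\codim(V\oplus W)^H+\codim W^H=|V^H|.
\]
So the relevant chains are those whose fixed sets are no larger than the fixed sets of $V$.
\end{rem}

\section{Eilenberg--MacLane suspensions}\label{sec:EM}

For the representation degrees, the bound $(\Psi_\delta)$ can be replaced by an exact value. Since the coefficients are constant,
\begin{equation}\label{eq:orbit}
\pi_{-j}\Psi^PH\undL\cong\widetilde H^j(\EP_P/P;\Lambda).
\end{equation}
Recall that $\mu(P)$ denotes the minimal number of generators of $P$. The same invariant governs Tambara's calculation of the finitistic dimension of the cohomological Mackey algebra \cite{Tambara}.

\begin{lem}\label{lem:Frattini}
Let $P$ be a nontrivial $p$-group. The first nonzero reduced mod $p$ homology group of $\EP_P/P$ lies in degree $\mu(P)+1$.
\end{lem}

\begin{proof}
A subgroup of $P$ is proper exactly when its image in the Frattini quotient is proper. So we may assume that $P$ is elementary abelian of rank $s=\mu(P)$.

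Let $\cA$ be a set of index $p$ subgroups with trivial intersection, and put $Y_\cA=\bigwedge_{K\in\cA}\widetilde E(P/K)$. This is a model for $\widetilde E\mathcal F$, where $\mathcal F$ is the family generated by $\cA$. We first show that $\widetilde H_j(Y_\cA/P;\F_p)=0$ for $j\leq s$, by induction on $s$ and $|\cA|$.

If $|\cA|=s$, then $Y_\cA/P\simeq(\Sigma BC_p)^{\wedge s}$, whose homology begins in degree $2s\geq s+1$. Otherwise $s\geq2$, and there is a $K\in\cA$ such that $\cA'=\cA\smallsetminus\{K\}$ still has trivial intersection. There is a cofiber sequence
\[
(Y_{\cA'}/K)_{h(P/K)}\to Y_{\cA'}/P\to Y_\cA/P.
\]
As a $K$-space, $Y_{\cA'}$ is equivalent to $Y_{\cA''}$ for $\cA''=\{K\cap K'\mid K'\in\cA'\}$. By induction, the first term has no reduced homology in degrees $\leq s-1$, and the second has none in degrees $\leq s$. The vanishing follows.

Now let $\cA$ consist of all index $p$ subgroups, so that $Y_\cA=\EP_P$. For $s=1$ we have $\widetilde H_2(\Sigma BC_p;\F_p)\neq0$. For $s\geq2$, the set $\cA''$ consists of all index $p$ subgroups of $K$. The cofiber sequence shows that $\widetilde H_{s+1}(Y_\cA/P;\F_p)$ surjects onto the $P/K$-coinvariants of $\widetilde H_s(Y_{\cA'}/K;\F_p)$. This vector space is nonzero by induction, and so its coinvariants under a $p$-group are nonzero.
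\end{proof}

\begin{thm}\label{thm:range}
Let $G$ be any finite group and let $\alpha\in RO(G)$. The smallest and largest integers $j$ with $\undpi_j\Sigma^\alpha H\undz\neq0$ are, respectively,
\[
\min_P\big\{|\alpha|,\ |\alpha^P|\big\}\qquad\text{and}\qquad\max_P\big\{|\alpha|,\ |\alpha^P|-\mu(P)-2\big\},
\]
where $P$ runs over the nontrivial subgroups of prime power order. For a field $k$ of characteristic $p$, the same holds for $\Sigma^\alpha H\undk$ with $P$ running over the nontrivial $p$-subgroups and with $-2$ replaced by $-1$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:basic}(a), the smallest $j$ is the lowest degree in which some $\Phi^H$ has nonzero homotopy. The largest $j$ is the highest degree in which some $\Psi^H$ has nonzero homotopy. The trivial subgroup contributes $|\alpha|$ to both. By Lemma \ref{lem:basic}(b) and (d), it remains to treat $\alpha=0$ for the listed subgroups $P$.

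The lowest homotopy group of $\Phi^PH\undL$ is $\Lambda/p$, in degree $0$. By \eqref{eq:orbit} and Lemma \ref{lem:Frattini}, the highest homotopy group of $\Psi^PH\undk$ is in degree $-\mu(P)-1$. The groups $\widetilde H^j(\EP/P;\Z)$ are killed by $p$, by \eqref{eq:orbit} and Lemma \ref{lem:basic}(d). So there are short exact sequences
\[
0\to\widetilde H^j(\EP/P;\Z)\to\widetilde H^j(\EP/P;\F_p)\to\widetilde H^{j+1}(\EP/P;\Z)\to0.
\]
Hence the first nonzero integral cohomology group is in degree $\mu(P)+2$.
\end{proof}

Requiring both numbers in Theorem \ref{thm:range} to be zero gives Theorem \ref{main:D}.

\begin{cor}\label{cor:EM}
The homotopy Mackey functors of $\Sigma^\alpha H\undz$ are concentrated in degree $0$ if and only if $|\alpha|=0$ and $0\leq|\alpha^P|\leq\mu(P)+2$ for every nontrivial subgroup $P\leq G$ of prime power order.
\end{cor}

\end{document}
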